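\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dl}{\delta_l}
\newcommand{\dn}{\delta_\nu}

\title{Exact sfermion spectrum and mass sum rules\\
in the supersymmetric economical 3-3-1 model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree-level sfermion masses in the $R$-parity conserving supersymmetric
economical 3-3-1 model are studied for arbitrary flavour mixing and
phases, with no expansion in the vacuum expectation values. The six
sneutrino masses and one $D$-term are shown to fix the whole sneutrino
mass matrix up to a flavour rotation. Six linear inequalities are
necessary and sufficient for a set of sneutrino masses to occur. The
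relation $m^2_{\tilde l_L}-m^2_{\tilde\nu_L}=m_W^2\cos2\gamma$ is
extended to three exact sum rules, which hold for any left-right
sneutrino mixing and contain one relation with no free parameter. The
previously reported degeneracy of left- and right-handed sneutrinos
requires a massless or tachyonic charged Higgs boson: for any flavour
structure, the splittings of the three sneutrino pairs add up to at
least $m_C^2m_X^2/m_Y^2$, where $C^\pm$ is the lightest charged
bilepton scalar and $X,Y$ are the bilepton gauge bosons. For
$\cos2\gamma>0$ the lightest sneutrino is at least half left-handed.
After subtraction of the quark masses, the ordinary squark splittings
are those of the Minimal Supersymmetric Standard Model (MSSM), and the
exotic ones are fixed by the sleptons.
\end{abstract}

\section{Introduction}

The Standard Model (SM) agrees with collider data to high accuracy, but
it takes the number of generations as an input and leaves the neutrinos
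massless. Models with the gauge group
$\mathrm{SU}(3)_C\otimes\mathrm{SU}(3)_L\otimes\mathrm{U}(1)_X$ (3-3-1)
\cite{ppf,331rh} tie the number of generations to the number of colours
through anomaly cancellation. In the version of Ref.~\cite{331rh}, the
left-handed neutrino and the conjugate of the right-handed one share a
triplet. Two Higgs triplets are then enough to break the symmetry,
which gives the economical model \cite{eco}.

Its supersymmetric version was built in Ref.~\cite{susyeco}. The Higgs
sector was diagonalized in Ref.~\cite{higph}, where a charged tachyon
was found unless the vacuum expectation values (VEVs) obey an equality.
Binh, Hue, Huong and Long \cite{bmu} added the soft $B/\mu$-type terms,
which relax this equality to inequalities.

In a supersymmetric theory the sfermions of one gauge multiplet have a
common soft mass. Their splittings come from $D$-terms and so test the
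gauge group \cite{dterm}. For the present model they were computed by
Dong, Huong, Thuy and Long \cite{dhtl}, who neglected mixing between
generations and kept left-right mixing in the third one only. In an
effective approximation for the VEVs, these authors obtained the MSSM
slepton splitting for two generations, degenerate left- and
right-handed sneutrinos, and squark splittings different from the MSSM
ones. Their formulae were applied to dark matter \cite{sidm} and to the
muon magnetic moment \cite{g2}. Sneutrinos have also been studied,
without left-right mixing, in the model with a larger Higgs sector
\cite{s331r,pires}. For sleptons in the minimal 3-3-1 model, whose
triplets contain no right-handed neutrino, see Ref.~\cite{rod}.

In this paper all these approximations are removed, and we determine
which sfermion spectra the model can have at the tree level. The main
point is that the left-right block of the sneutrino mass matrix is
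\emph{antisymmetric} in flavour. This makes it possible to reconstruct
the $6\times6$ matrix from its eigenvalues. The main results are the
reconstruction (\ref{inverse}), the allowed region (\ref{cone}), the
sum rules (\ref{sr1})--(\ref{free}) and the bounds (\ref{nodeg}) and
(\ref{left}). They extend the first conclusion of Ref.~\cite{dhtl} and
correct the other two.

The plan is as follows. Sec.~\ref{model} fixes the notation. The $F$-
and $D$-terms and their allowed range are found in Sec.~\ref{pot}.
Sleptons are treated in Sec.~\ref{slep} and squarks in Sec.~\ref{sq}.
The mass splittings are derived in Sec.~\ref{split}, and
Sec.~\ref{concl} contains the conclusions. Two longer proofs are given
in the appendices.

\section{A review of the model}\label{model}

\subsection{Particle content}

The matter superfields are \cite{susyeco}
\begin{align}
&L_a=(\nu_a,l_a,\nu^c_a)^T\sim(1,3,-1/3), && l^c_a\sim(1,1,1),\nonumber\\
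&Q_1=(u_1,d_1,u')^T\sim(3,3,1/3), && u^c_i\sim(3^*,1,-2/3),\\
&Q_\alpha=(d_\alpha,-u_\alpha,d'_\alpha)^T\sim(3,3^*,0), &&
d^c_j\sim(3^*,1,1/3),\nonumber
\end{align}
with $a=1,2,3$ and $\alpha=2,3$. The indices $i=1,\dots,4$ and
$j=1,\dots,5$ cover both ordinary and exotic singlets. The Higgs
superfields are $\chi\sim(1,3,-1/3)$, $\rho\sim(1,3,2/3)$ and
$\chi',\rho'$ in the conjugate representations. Their VEVs are
\be\label{vev}
\begin{aligned}
\sqrt2\langle\chi\rangle^T&=(u,0,w),&\qquad
\sqrt2\langle\chi'\rangle^T&=(u',0,w'),\\
\sqrt2\langle\rho\rangle^T&=(0,v,0),&
\sqrt2\langle\rho'\rangle^T&=(0,v',0).
\end{aligned}
\ee
In the vacuum $u/w=u'/w'$ (see Sec.~\ref{Dterm}). As in
Ref.~\cite{dhtl}, we put $\tan\beta=w/w'$ and $\tan\gamma=v'/v$. The
$W$ and the bileptons $X^0,Y^\pm$ have masses \cite{susyeco}
\be
m_W^2=\frac{g^2}{4}(v^2+v'^2),\quad
m_X^2=\frac{g^2}{4}(u^2+u'^2+w^2+w'^2),\quad
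m_Y^2=m_X^2+m_W^2 .
\ee

\subsection{$R$-parity}

We impose $R$-parity, under which the matter superfields are odd.
Sfermions then do not mix with Higgs bosons, and the general
renormalizable superpotential is
\begin{align}
W={}&\tfrac12(\mu_\chi\chi\chi'+\mu_\rho\rho\rho')
+\tfrac13\big(\gamma_{ab}L_a\rho' l^c_b+\lambda'_{ab}\,\epsilon L_aL_b\rho\big)
\nonumber\\
&+\tfrac13\big(\kappa_iQ_1\chi'u^c_i+\vartheta_jQ_1\rho'd^c_j
+\pi_{\alpha i}Q_\alpha\rho u^c_i+\Pi_{\alpha j}Q_\alpha\chi d^c_j\big).
\label{W}
\end{align}
The soft Lagrangian contains an arbitrary Hermitian mass matrix for
each set of identical multiplets. Those of $\tilde L_a$, $\tilde Q_1$
and $\tilde Q_\alpha$ are called $M^2$, $m^2_{Q1}$ and $m^2_Q$. It also
contains a trilinear term with arbitrary complex coefficients for each
cubic term of (\ref{W}), in particular
$\varepsilon_{ab}\,\epsilon\tilde L_a\tilde L_b\rho$. Because of the
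$\epsilon$ tensor,
\be
\lambda'_{ab}=-\lambda'_{ba},\qquad \varepsilon_{ab}=-\varepsilon_{ba}.
\ee
Lepton number conservation is not imposed on the quark couplings.

\section{Scalar potential for sfermions}\label{pot}

\subsection{$F$-term contribution}

With the VEVs inserted, $W$ is a sum of terms $f^{cT}m_ff$, where $m_f$
is a fermion mass matrix. The $F$-terms of the matter fields give
\be\label{F}
V_F\supset|m_f\tilde f|^2+|m_f^T\tilde f^c|^2 .
\ee
The Higgs $F$-terms and the soft trilinears contribute only to the
left-right terms $\tilde f^c\tilde f+\mathrm{H.c.}$

For neutrinos we have
$\epsilon L_aL_b\rho\supset(\nu^c_a\nu_b-\nu_a\nu^c_b)\rho^0$. The
Dirac mass matrix and the coefficient of $\tilde\nu^c_a\tilde\nu_b$ are
therefore
\be\label{E}
m_D=\frac{\sqrt2}{3}\,v\lambda',\qquad
E=\sqrt2\Big(v\,\varepsilon+\frac16\mu_\rho^*v'\lambda'\Big).
\ee
Both are antisymmetric. In particular, (\ref{F}) gives the same matrix
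$m_D^\dagger m_D$ to $\tilde\nu$ and to $\tilde\nu^c$.

\subsection{$D$-term contribution}\label{Dterm}

Let $\bar\chi=\chi'^*$ and $\bar\rho=\rho'^*$, and define
\begin{align}
N&=\chi\chi^\dagger-\bar\chi\bar\chi^\dagger
+\rho\rho^\dagger-\bar\rho\bar\rho^\dagger,\nonumber\\
H_1&=-\tfrac13(|\chi|^2-|\bar\chi|^2)+\tfrac23(|\rho|^2-|\bar\rho|^2).
\end{align}
The Higgs potential is
\begin{align}
V_H&=\sum_{\phi=\chi,\chi',\rho,\rho'}m_\phi^2|\phi|^2
-\big(b_\chi\bar\chi^\dagger\chi+b_\rho\bar\rho^\dagger\rho+\mathrm{H.c.}\big)
+V_D(N,H_1),\label{VH}\\
V_D&=\frac{g^2}{4}\Big[\tr N^2-\frac13(\tr N)^2\Big]+\frac{g^2t^2}{2}H_1^2,
\qquad t^2=\frac{3s_W^2}{3-4s_W^2}.\label{VD}
\end{align}
Here $m_\phi^2$ includes the $\mu$-term, and $b_\chi,b_\rho\ge0$ by a
choice of phases. Refs.~\cite{susyeco,higph,dhtl} correspond to
$b_\chi=b_\rho=0$. By a \emph{vacuum} we shall mean a stationary point
of the form (\ref{vev}) in which all four multiplets are non-zero and
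no Higgs boson is tachyonic.

At fixed $|\chi|$ and $|\bar\chi|$, the potential depends on the
directions of these two VEVs only through $\zeta=\bar\chi^\dagger\chi$,
in the form $-2b_\chi\mathrm{Re}\,\zeta-g^2|\zeta|^2/2$. This function
has negative second derivatives inside the disc
$|\zeta|\le|\chi||\bar\chi|$. A vacuum must lie on the boundary, so
$\chi$ and $\bar\chi$ are parallel. This is the condition $u/w=u'/w'$
of Ref.~\cite{susyeco}. The phase of $\zeta$ vanishes if $b_\chi>0$ and
can be absorbed in $\chi'$ if $b_\chi=0$. The same holds for
$\bar\rho^\dagger\rho$.

The $\mathrm{SU}(2)$ subgroup acting on the first and third components
commutes with the electric charge. \emph{A gauge transformation
therefore sets $u=u'=0$}, with all other VEVs positive and with $m_X$
and $\beta$ unchanged. This is the rotation that removes the $W$--$Y$
mixing in Ref.~\cite{susyeco}. We apply it to all multiplets and work
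in this basis from now on. Then
\be\label{deltas}
\frac{g^2}{2}\langle N\rangle=\diag(0,\dl,\dn),\qquad
\dl=m_W^2\cos2\gamma,\qquad \dn=-m_X^2\cos2\beta,
\ee
and $g^2\langle H_1\rangle=\frac23(2\dl-\dn)$. A scalar triplet $\phi$
of charge $X$ adds $\phi\phi^\dagger$ to $N$ and $X|\phi|^2$ to $H_1$.
By (\ref{VD}) it receives the squared masses
\be\label{DX}
D_X+\diag(0,\dl,\dn),\qquad
D_X=-\frac13(\dl+\dn)+\frac23t^2X(2\dl-\dn).
\ee
An antitriplet of charge $-X$ receives the opposite values.

\subsection{Allowed range of the $D$-terms}

The same $D$-terms enter the Higgs masses, so $\dl$ and $\dn$ are
constrained. The Higgs spectrum contains a charged scalar $H^\pm$ and a
complex neutral scalar $H_X$ with
\be
r_W\equiv m^2_{H^\pm}/m_W^2\ge1,\qquad r_X\equiv m^2_{H_X}/m_X^2\ge1 .
\ee
There are three more charged scalars, which share the quantum numbers of
$Y^\pm$. We call the lightest of these three $C^\pm$.
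Appendix~\ref{higgs} shows that tachyons are absent if and only if
\be\label{window}
(r_W\dl-\dn)(r_X\dn-\dl)\ge0 .
\ee
Positivity of the charged Higgs masses was analysed in
Refs.~\cite{higph,bmu}, and (\ref{window}) expresses that requirement
through the sfermion $D$-terms. The same appendix proves the sharp
bound
\be\label{pgb}
\dl\,\dn\ \ge\ \frac{m_W^2m_X^2}{m_Y^2}\,m_C^2 .
\ee
By (\ref{window}), $\dl$ and $\dn$ can vanish only together, and then
$m_C=0$. We exclude this point. The remaining vacua give exactly the
values
\be\label{range}
\dl\dn>0,\qquad |\dl|<m_W^2,\qquad|\dn|<m_X^2 .
\ee

\section{Slepton masses}\label{slep}

Let us denote
\be
K=M^2+m_D^\dagger m_D+D_{-1/3},
\ee
and let $k_1,k_2,k_3$ be its eigenvalues. Since the soft terms are
free, $K$ is an arbitrary Hermitian matrix and $E$ is an arbitrary
complex antisymmetric one.

\subsection{Charged sleptons}

From (\ref{F}) and (\ref{DX}), the left-left block $M^2_{LL}$ of the
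charged slepton mass matrix obeys
\be\label{LL}
M^2_{LL}-m_l^\dagger m_l+m_D^\dagger m_D=K+\dl .
\ee
We write $\ell_a=k_a+\dl$ for the eigenvalues of this matrix. By Weyl's
inequality they differ from those of $M_{LL}^2$ by at most $m_\tau^2$,
provided the Dirac neutrino masses do not exceed $m_\tau$. Up to this
shift, they are the squared masses of the left-handed charged sleptons
whenever $\tilde l_L$--$\tilde l_R$ mixing is negligible. In general
they are fixed by the charged slepton masses and mixing angles.

The other blocks are arbitrary, so the theorem of Fan and Pall
\cite{fan} applies. It states that an $n\times n$ Hermitian matrix with
eigenvalues $\alpha_1\le\dots\le\alpha_n$ is a principal block of some
Hermitian matrix with eigenvalues $\beta_1\le\dots\le\beta_{n+r}$ if
and only if
\be\label{fanpall}
\beta_a\le\alpha_a\le\beta_{a+r},\qquad a=1,\dots,n .
\ee
With $n=r=3$, this is the only restriction that $M_{LL}^2$ puts on the
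six charged slepton masses.

\subsection{Sneutrinos}\label{snu}

In the basis $(\tilde\nu_L,\tilde\nu_R)$, where
$\tilde\nu_R=\tilde\nu^{c*}$, the mass matrix is
\be\label{M}
M^2_{\tilde\nu}=\begin{pmatrix}K&E^\dagger\\E&K^T+\dn\end{pmatrix}.
\ee
Note that $E_{33}$, the only left-right entry kept in Ref.~\cite{dhtl},
is identically zero. Left-right sneutrino mixing always changes the
generation.

A flavour rotation acts as $K\to U^\dagger KU$ and $E\to U^TEU$. We use
it to diagonalize $K$, and write $E_{ab}=\epsilon_{abc}e_c$. Rephasing
$L_a\to e^{i\phi_a}L_a$ shifts the phase of $e_c$ by $\phi_a+\phi_b$,
where here and below $\{a,b,c\}=\{1,2,3\}$. These three shifts are
independent, so we may take $e_c\ge0$. For given $\dn$ the matrix thus
depends on six real numbers.

Put $x_a=\xi-k_a$ and $y_a=x_a-\dn$. The minors of $E$ of order one are
$0$ and $\pm e_c$, those of order two are the entries of $ee^T$ up to
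sign, and $\det E=0$. Taking the Schur complement and using the
Cauchy--Binet formula, we find for
$\Phi(\xi)=\det(\xi-M^2_{\tilde\nu})$
\be\label{multi}
\Phi=\prod_cx_cy_c-\sum_ce_c^2x_cy_c(x_ay_b+x_by_a)
+\Big(\sum_ce_c^2x_c\Big)\Big(\sum_ce_c^2y_c\Big).
\ee
Since $x_ay_b+x_by_a=x_ax_b+y_ay_b-\dn^2$, this becomes
\be\label{char}
\Phi=\Big(x_1x_2x_3-\sum_ce_c^2x_c\Big)
\Big(y_1y_2y_3-\sum_ce_c^2y_c\Big)+\dn^2\sum_ce_c^2x_cy_c .
\ee
The roots $m_1^2\le\dots\le m_6^2$ are the sneutrino squared masses.
For a simple root, the weights of $\tilde\nu_{aL}$ and $\tilde\nu_{aR}$
in the eigenstate are the diagonal cofactors $\partial\Phi/\partial x_a$
and $\partial\Phi/\partial y_a$ of (\ref{multi}), taken at $\xi=m_i^2$
and divided by $\prod_{j\ne i}(m_i^2-m_j^2)$.

Let us now invert the relation between parameters and masses. A bar
will denote the arithmetic mean. With $h=\dn/2$, the trace of (\ref{M})
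gives
\be\label{mean}
\overline{m^2}=\bar k+h .
\ee
We define $z=\xi-\overline{m^2}$, $\hat k_a=k_a-\bar k$ and
\be\label{defs}
I_n=\sum_ce_c^2\,\hat k_c^{\,n},\qquad
A=\sum_{a<b}\hat k_a\hat k_b-I_0,\qquad
B=\hat k_1\hat k_2\hat k_3-I_1 .
\ee
With $F(y)=y^3+Ay-B$, Eq.~(\ref{char}) reads
\be\label{charz}
\Phi=F(z+h)F(z-h)+4h^2\big[I_0(z^2-h^2)-2I_1z+I_2\big].
\ee
Writing $\Phi=z^6+C_2z^4+C_3z^3+C_4z^2+C_5z+C_6$, we get
\be\label{coef}
\begin{aligned}
C_2&=2A-3h^2,\qquad C_3=-2B,\qquad C_4=A^2+3h^4+4h^2I_0,\\
C_5&=-2B(A+3h^2)-8h^2I_1,\\
C_6&=B^2-h^2(A+h^2)^2+4h^2(I_2-h^2I_0).
\end{aligned}
\ee
The $C_n$ are symmetric functions of the masses. The system
(\ref{coef}) is triangular, and for $h\ne0$ it gives $A,B,I_0,I_1,I_2$
in turn as polynomials in the $m_i^2$. By (\ref{defs}),
\be\label{inverse}
\prod_a(y-\hat k_a)=y^3+(A+I_0)y-(B+I_1),\qquad
e_c^2=\frac{I_2-(\hat k_a+\hat k_b)I_1+\hat k_a\hat k_bI_0}
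{(\hat k_c-\hat k_a)(\hat k_c-\hat k_b)} .
\ee
If some $k_a$ coincide, the $I_n$ still fix the length of $e$ in each
eigenspace of $K$. Its direction there can be changed at will by the
flavour rotations that preserve $K$. We conclude that \emph{the six
sneutrino masses and $\dn$ determine $K$ and $E$ up to a flavour
rotation}.

It remains to find which masses can occur. For a set $S$ of three
indices, let
\be
\Lambda_S=\sum_{i\in S}m_i^2-\sum_{i\notin S}m_i^2 .
\ee
In Appendix~\ref{region} we prove the identity
\be\label{J}
J\equiv e_1^2e_2^2e_3^2\prod_{a<b}(k_a-k_b)^2
=-\frac{1}{2^{24}\dn^{8}}\prod_{S}(\Lambda_S-\dn),
\ee
where the last product has twenty factors. From it we deduce that
\emph{six numbers $m_1^2\le\dots\le m_6^2$ are the eigenvalues of a
matrix (\ref{M}) with given $\dn\ne0$ if and only if}
\be\label{cone}
\max\{\Lambda_{146},\Lambda_{236},\Lambda_{245}\}\ \le\ |\dn|\ \le\
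\min\{\Lambda_{246},\Lambda_{345},\Lambda_{156}\}.
\ee

This region has a counterpart in group theory. The matrices (\ref{M})
are the Hermitian matrices with a prescribed projection on the
symplectic subalgebra of $\mathfrak u(6)$. Under the correspondence
between such projections and branching rules \cite{heckman},
(\ref{cone}) describes a face of the branching cone of
$\mathrm{Sp}_6\subset\mathrm{SL}_6$, which is known \cite{pr}; see also
Ref.~\cite{pvp}. The proof given here is elementary and does not use
those results.

\section{Squark masses}\label{sq}

\subsection{Squark mass Lagrangian}

The up- and down-squark mass matrices are $8\times8$ and $10\times10$.
Let $m_u$ and $m_d$ be the full $4\times4$ and $5\times5$ quark mass
matrices, including ordinary-exotic mixing. As is customary in the MSSM
\cite{mpr}, we subtract the term (\ref{F}) from the left-left blocks:
\be\label{hat}
\widehat M^2_q=M^2_{\tilde q,LL}-m_q^\dagger m_q,\qquad q=u,d .
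\ee
Only soft masses and the $D$-terms (\ref{DX}) are left. Hence
$\widehat M_q^2$ is block diagonal, with the blocks of
Table~\ref{tab}. There $K_1=m^2_{Q1}+D_{1/3}$ is a number and
$K_Q=m_Q^2-D_0$ is a Hermitian $2\times2$ matrix.

\begin{table}[h]
\caption{Blocks of $\widehat M_u^2$ and $\widehat M_d^2$}\label{tab}
\centering\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Field&$\tilde u_{1L}$&$\tilde d_{1L}$&$\tilde u'_L$&
$\tilde d_{\alpha L}$&$\tilde u_{\alpha L}$&$\tilde d'_{\alpha L}$\\
\hline
Block&$K_1$&$K_1+\dl$&$K_1+\dn$&$K_Q$&$K_Q-\dl$&$K_Q-\dn$\\
\hline
\end{tabular}
\end{table}

\subsection{Masses and eigenstates}

Every quark coupling in (\ref{W}), and every corresponding soft term,
contracts the $\mathrm{SU}(3)_L$ index of $Q$ with a Higgs multiplet.
No first component of a Higgs multiplet has a VEV or an $F$-term.
Therefore $\tilde u_{1L}$ and $\tilde d_{\alpha L}$ mix with no other
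squark, whatever the couplings. They give three exact eigenstates, with
squared masses $K_1$ and the two eigenvalues of $K_Q$.

The remaining matrices are $7\times7$ and $8\times8$. Each has a
$3\times3$ left-left block, fixed by (\ref{hat}) and Table~\ref{tab},
while its other blocks are arbitrary. Their possible spectra are thus
exactly those allowed by (\ref{fanpall}), with $(n,r)=(3,4)$ for
up-squarks and $(3,5)$ for down-squarks.

For the same reason, one up quark and two down quarks are massless at
the tree level, as in the non-supersymmetric model \cite{dlhh}. They
can be given masses by adding the operators $\epsilon Q_1\chi\rho\,u^c$
and $\epsilon Q_\alpha\chi'\rho'd^c$ to $W$. The three squarks above
then mix with the others. However, Eq.~(\ref{F}) and Table~\ref{tab}
are unchanged.

\section{Sfermion mass splitting}\label{split}

\subsection{Slepton mass splitting}

By (\ref{LL}), the matrix $K$ reconstructed from the sneutrinos also
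governs the charged sleptons. Let us denote
\be
P_n=\sum_{i=1}^6\big(m_i^2-\overline{m^2}\big)^n,\qquad
p_n=\sum_{a=1}^3(\ell_a-\bar\ell)^n=\sum_a\hat k_a^{\,n}.
\ee
Newton's identities give $C_2=-P_2/2$, $C_3=-P_3/3$,
$C_4=P_2^2/8-P_4/4$ and $C_5=P_2P_3/6-P_5/5$. Then (\ref{coef}) yields
\be
\begin{aligned}
A&=\frac32h^2-\frac{P_2}{4},&\qquad
I_0&=\frac{P_2^2-4P_4}{64h^2}+\frac{3P_2-21h^2}{16},\\
B&=\frac{P_3}{6},&
I_1&=\frac{12P_5-5P_2P_3}{480h^2}-\frac{3P_3}{16}.
\end{aligned}
\ee
From (\ref{inverse}) we have $p_2=-2(A+I_0)$ and $p_3=3(B+I_1)$.
Together with (\ref{mean}), this gives three sum rules:
\begin{align}
\bar\ell-\overline{m^2}&=\dl-\frac{\dn}{2}
=m_W^2\cos2\gamma+\frac12m_X^2\cos2\beta,\label{sr1}\\
p_2&=\frac{4P_4-P_2^2}{8\dn^2}+\frac{P_2}{8}-\frac{3\dn^2}{32},\label{sr2}\\
p_3&=\frac{12P_5-5P_2P_3}{40\dn^2}-\frac{P_3}{16}.\label{sr3}
\end{align}
They hold for every $K$ and $E$, and contain no soft parameter and no
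sneutrino mixing angle. They determine all three $\ell_a$, since the
$\ell_a-\bar\ell$ are the roots of $y^3-p_2y/2-p_3/3$.

Eq.~(\ref{sr3}) says that $\mathcal V\dn^2=\mathcal U$, where
$\mathcal U=2(12P_5-5P_2P_3)$ and $\mathcal V=5(16p_3+P_3)$. For
$\mathcal V\neq0$ the slepton spectrum therefore measures
$m_X^2|\cos2\beta|$. Eliminating $\dn$ from (\ref{sr2}), we obtain a
relation with no free parameter:
\be\label{free}
3\,\mathcal U^2+4(8p_2-P_2)\,\mathcal U\mathcal V
-4(4P_4-P_2^2)\,\mathcal V^2=0 .
\ee
There is no second independent equality among the nine quantities
$m_i^2,\ell_a$. Indeed, by (\ref{range}) and (\ref{cone}), the eight
numbers $m_i^2,\dl,\dn$ fill a set with non-empty interior. For
$\mathcal V\ne0$ they are recovered from the nine up to a twofold
ambiguity.

As an example, take $\hat k=(-6,8,-2)$, $e=(0,0,12)$ and $\dn=4$ in
arbitrary units. The matrix (\ref{M}) splits into blocks of size at
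most two, and
\[
m_i^2-\overline{m^2}=(-14,-12,-4,0,14,16).
\]
Hence $(P_2,P_3,P_4,P_5)=(808,2304,163360,798720)$.
Eqs.~(\ref{sr2}) and (\ref{sr3}) return $p_2=104$ and $p_3=288$, as
they should.

We can now describe the full slepton spectrum. With lepton masses
neglected, twelve positive numbers are the squared masses $m_i^2$ of
the sneutrinos and $m^2_{\tilde l_i}$ of the charged sleptons, each in
increasing order, if and only if there are $\dl,\dn$ in the range
(\ref{range}) such that
\begin{enumerate}
\item the $m_i^2$ satisfy (\ref{cone}), and
\item the ordered solutions $\ell_a$ of (\ref{sr1})--(\ref{sr3}) satisfy
$m^2_{\tilde l_a}\le\ell_a\le m^2_{\tilde l_{a+3}}$.
\end{enumerate}

Eqs.~(\ref{inverse}), (\ref{cone}) and (\ref{sr2})--(\ref{free}) are
not special to the economical model. Suppose more Higgs triplets and
antitriplets are added, as in Ref.~\cite{s331r}, with renormalizable
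couplings and conserved $R$-parity. The $(1,3)$ block of
$\langle N\rangle$ can still be diagonalized by the $\mathrm{SU}(2)$ of
Sec.~\ref{Dterm}, which leaves (\ref{E}) antisymmetric. Then
(\ref{LL}) and (\ref{M}) hold with $\dl=g^2(N_{22}-N_{11})/2$ and
$\dn=g^2(N_{33}-N_{11})/2$, and the derivation goes through for
$\dn\ne0$.

\subsection{Sneutrino degeneracy and ordering}

Let us first take $E=0$, with $K$ arbitrary. For all three generations,
\be\label{E0}
\ell_a-m^2_{\tilde\nu_{aL}}=m_W^2\cos2\gamma,\qquad
m^2_{\tilde\nu_{aR}}-m^2_{\tilde\nu_{aL}}=-m_X^2\cos2\beta .
\ee
The first relation has no correction of order $u^2$. The one in
Ref.~\cite{dhtl} comes from omitting the off-diagonal $T_4$ part of the
$D$-term. By (\ref{window}),
\be\label{ratio}
\frac{m_X^2}{m_{H_X}^2}\ \le\
\frac{m^2_{\tilde\nu_{aR}}-m^2_{\tilde\nu_{aL}}}{\ell_a-m^2_{\tilde\nu_{aL}}}
\ \le\ \frac{m^2_{H^\pm}}{m_W^2}.
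\ee
For the potential of Ref.~\cite{dhtl}, both ends equal one. The
right-handed sneutrino is then degenerate with the \emph{charged}
slepton. It is true in that case that $w\simeq w'$, but
$m_X^2\cos2\beta$ is as large as $m_W^2\cos2\gamma$ and cannot be
dropped.

Mixing cannot restore the degeneracy of the three sneutrino pairs.
Combining $\Lambda_{246}\ge|\dn|$ with (\ref{pgb}), we get for every
$K$ and $E$
\be\label{nodeg}
(m_2^2-m_1^2)+(m_4^2-m_3^2)+(m_6^2-m_5^2)\ \ge\ |\dn|\ \ge\
\frac{m_X^2}{m_Y^2}\,\frac{m_C^2}{|\cos2\gamma|}.
\ee
In the other direction, each of the three splittings is the average of
two of $\Lambda_{146},\Lambda_{236},\Lambda_{245}$. By (\ref{cone}) and
(\ref{window}), none exceeds $m^2_{H^\pm}|\cos2\gamma|$.

Next, let $\psi=(\psi_L,\psi_R)$ be a normalized lightest eigenstate.
Its Kramers partner $\psi'=(\psi_R^*,-\psi_L^*)$ is orthogonal to it,
so $\psi'^\dagger M^2_{\tilde\nu}\psi'\ge m_2^2$. Using $E^T=-E$, one
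finds
$\psi'^\dagger M^2_{\tilde\nu}\psi'=m_1^2+\dn(|\psi_L|^2-|\psi_R|^2)$.
If $\cos2\gamma>0$, then $\dn>0$ and
\be\label{left}
|\psi_L|^2\ \ge\ \frac12+\frac{m_2^2-m_1^2}{2\dn}.
\ee
The sample spectrum of Ref.~\cite{dhtl}, with $\cos2\gamma>0$ and
$\cos2\beta>0$, thus belongs to a saddle point of the tree-level
potential. A mostly right-handed lightest sneutrino, as used in
Ref.~\cite{sidm}, requires $\tan\gamma>1$ at this order.

\subsection{Squark mass splitting}

Let $\hat m^2$ denote the ordered eigenvalues of the blocks in
Table~\ref{tab}. For any flavour and ordinary-exotic mixing,
\begin{align}
\hat m^2_{\tilde d_1}-\hat m^2_{\tilde u_1}
&=\hat m^2_{\tilde d_\alpha}-\hat m^2_{\tilde u_\alpha}
=m_W^2\cos2\gamma,\label{q1}\\
\hat m^2_{\tilde u'}-\hat m^2_{\tilde u_1}
&=\hat m^2_{\tilde d_\alpha}-\hat m^2_{\tilde d'_\alpha}=\dn .\label{q2}
\end{align}
Eq.~(\ref{q1}) is the MSSM relation. The generation-dependent terms of
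Ref.~\cite{dhtl}, such as $v'^2\sum_j|\vartheta_j|^2/18$, are entries
of $m_q^\dagger m_q$, and terms of this kind are present in the MSSM
too. The different treatment of the quark generations shows up in
(\ref{q2}). The exotic squarks of the triplet and of the antitriplets
are shifted in opposite directions, by the amount that (\ref{sr3})
extracts from the sleptons and (\ref{nodeg}) bounds from below.

\section{Conclusions}\label{concl}

We have determined the tree-level sfermion spectra of the
supersymmetric economical 3-3-1 model with $R$-parity, for general soft
terms. The sneutrino mass matrix can be reconstructed from its
eigenvalues and one $D$-term, and the eigenvalues are restricted
exactly by (\ref{cone}). The left-handed charged slepton spectrum then
follows from (\ref{sr1})--(\ref{sr3}). Eq.~(\ref{free}) is a
parameter-free consequence of placing $\nu$, $l$ and $\nu^c$ in one
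triplet, and it survives the addition of Higgs triplets.

The three sneutrino pairs cannot all be degenerate if the charged Higgs
bosons are massive. For $\cos2\gamma>0$ the lightest sneutrino is at
least half left-handed. Ordinary squarks obey the MSSM sum rule, and
the splittings of the exotic ones are fixed by the sneutrino $D$-term.

Like those of Ref.~\cite{dhtl}, all these statements are made at the
tree level. Loop corrections have not been computed. They will shift
the sum rules and may be important for $m_C$, and hence for
(\ref{window}) and (\ref{pgb}). We have required only the absence of
tachyons. Global vacuum stability and the data on neutrino masses and
flavour violation will select a part of the region found here.

\appendix

\section{The Higgs mass matrices}\label{higgs}

Here we prove (\ref{window})--(\ref{range}). Group the fluctuations
into pairs $\bm\chi_k=(\chi_k,\bar\chi_k)^T$ and
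$\bm\rho_k=(\rho_k,\bar\rho_k)^T$, where $k=1,2,3$ is the position in
the triplet. Let $\sigma=\diag(1,-1)$, $n_\rho=(c_\gamma,s_\gamma)^T$
and $n_\chi=(s_\beta,c_\beta)^T$, so that
\be
c_\rho\equiv n_\rho^T\sigma n_\rho=\dl/m_W^2,\qquad
c_\chi\equiv n_\chi^T\sigma n_\chi=\dn/m_X^2 .
\ee
With $(\delta_1,\delta_2,\delta_3)=(0,\dl,\dn)$, the quadratic part of
(\ref{VH}) is
\be
\sum_k\bm\chi_k^\dagger\big[M_\chi+(\delta_k-\dn)\sigma\big]\bm\chi_k
+\sum_k\bm\rho_k^\dagger\big[M_\rho+(\delta_k-\dl)\sigma\big]\bm\rho_k
+V_D\big(N^{(1)},H_1^{(1)}\big).
\ee
The superscript denotes the part linear in the fluctuations, and
\be\label{Mchi}
M_\chi=\begin{pmatrix}m_\chi^2&-b_\chi\\-b_\chi&m_{\chi'}^2\end{pmatrix}
+(D_{-1/3}+\dn)\sigma,\quad
M_\rho=\begin{pmatrix}m_\rho^2&-b_\rho\\-b_\rho&m_{\rho'}^2\end{pmatrix}
+(D_{2/3}+\dl)\sigma .
\ee
Stationarity means $M_\chi n_\chi=M_\rho n_\rho=0$. Hence
\be\label{stat}
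M_\phi=m^2_{A_\phi}(1-n_\phi n_\phi^T),\qquad
m^2_{A_\chi}=\frac{b_\chi}{s_\beta c_\beta}\ge0,\qquad
m^2_{A_\rho}=\frac{b_\rho}{s_\gamma c_\gamma}\ge0 .
\ee
Conversely, for any positive VEVs and any $m^2_{A_\phi}\ge0$,
Eqs.~(\ref{Mchi}) and (\ref{stat}) can be solved for the soft
parameters.

The off-diagonal entries of $N^{(1)}$ contribute
$\frac{g^2}{2}(|N^{(1)}_{12}|^2+|N^{(1)}_{13}|^2+|N^{(1)}_{32}|^2)$,
which equals
\be
m_W^2|n_\rho^T\sigma\bm\rho_1|^2+m_X^2|n_\chi^T\sigma\bm\chi_1|^2
+|m_Wn_\rho^T\sigma\bm\rho_3+m_Xn_\chi^T\sigma\bm\chi_2^*|^2 .
\ee
The rest of $V_D$ is a non-negative form in $\bm\rho_2$ and
$\bm\chi_3$. Since $M_\phi\ge0$, these two pairs contain no tachyon.

For a real unit vector $n$ one has
$\sigma nn^T\sigma-(n^T\sigma n)\sigma=1-nn^T$. Each of $\bm\rho_1$ and
$\bm\chi_1$ therefore contains a Goldstone boson and one massive state,
with
\be
m^2_{H^\pm}=m^2_{A_\rho}+m_W^2,\qquad m^2_{H_X}=m^2_{A_\chi}+m_X^2 ;
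\ee
compare Refs.~\cite{higph,bmu}.

There remains $(\bm\rho_3,\bm\chi_2^*)$. With $\omega=\dn-\dl$, its
mass matrix is
\be
\mathcal M=\mathcal M_0+yy^T,\qquad
\mathcal M_0=\begin{pmatrix}M_\rho+\omega\sigma&0\\0&M_\chi-\omega\sigma\end{pmatrix},
\qquad
y=\begin{pmatrix}m_W\sigma n_\rho\\m_X\sigma n_\chi\end{pmatrix}.
\ee
The vector $G=(m_Wn_\rho,-m_Xn_\chi)$ satisfies
$\mathcal M_0G=\omega y$ and $y^TG=-\omega$. Thus $\mathcal MG=0$, and
$G$ is the Goldstone boson of $Y^\pm$.

If $\omega=0$, then $\mathcal M\ge0$ and (\ref{window}) holds. If
$\omega\ne0$, every real vector has the form $\varphi+cG$ with
$y^T\varphi=0$. On it, the quadratic form of $\mathcal M$ equals
$\varphi^T\mathcal M_0\varphi$, and that of $\mathcal M_0$ equals
$\varphi^T\mathcal M_0\varphi-c^2\omega^2$. So $\mathcal M_0$ always
has a negative eigenvalue, and $\mathcal M\ge0$ if and only if it has
only one. Each block of $\mathcal M_0$ has non-negative trace, and so
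has a negative eigenvalue exactly when its determinant is negative. The
determinants are
\be
\omega(r_W\dl-\dn)\qquad\text{and}\qquad-\omega(r_X\dn-\dl).
\ee
At least one is negative. The other is non-negative exactly when their
product is non-positive, which is (\ref{window}). Any pair in
(\ref{range}) satisfies (\ref{window}) for large enough $r_W$ and
$r_X$, so the whole range occurs.

Finally, the unit vector $G_\perp=(m_Xn_\rho,m_Wn_\chi)/m_Y$ is
orthogonal to $G$. Using $\omega=m_X^2c_\chi-m_W^2c_\rho$, the
variational principle gives
\be
m_C^2\le G_\perp^T\mathcal MG_\perp
=\frac{\omega(m_X^2c_\rho-m_W^2c_\chi)+m_W^2m_X^2(c_\rho+c_\chi)^2}{m_Y^2}
=m_Y^2c_\rho c_\chi ,
\ee
which is (\ref{pgb}). For $m^2_{A_\rho},m^2_{A_\chi}\to\infty$ the two
directions orthogonal to $G$ and $G_\perp$ decouple, and equality is
approached. The mode $G_\perp$ is a relative rotation of the $\rho$ and
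$\chi$ sectors. That such a pseudo-Goldstone boson gets its mass from
$D$-terms is familiar from supersymmetric little Higgs models
\cite{little}. An analogous light doubly charged scalar was studied in
Ref.~\cite{dch}.

\section{The allowed sneutrino masses}\label{region}

Here we prove (\ref{J}) and (\ref{cone}). The polynomial (\ref{charz})
is even in $h$, and so is the right side of (\ref{J}), because
complementary sets have opposite $\Lambda_S$. We may therefore fix
$\dn=\delta>0$.

\begin{enumerate}
\item \emph{Local invertibility.}
If the $k_a$ are distinct, the map from $(k_a,e_c^2)$ to
$(\bar k,A,B,I_0,I_1,I_2)$ has the smooth local inverse
(\ref{inverse}). By (\ref{mean}) and (\ref{coef}), these six numbers
and the coefficients of $\Phi$ are polynomial functions of each other.
Hence $(k_a,e_c^2)\mapsto(m_i^2)$ is a local diffeomorphism wherever
the $k_a$ are distinct, the $e_c$ are positive and the $m_i^2$ are
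distinct.

\item \emph{The product formula.}
By the Vandermonde formula, $J=\det(I_{r+s})_{r,s=0,1,2}$. The cubic
equation in (\ref{inverse}) gives
\be
I_3=BI_0-AI_1,\qquad I_4=I_1^2-I_0I_2+BI_1-AI_2 .
\ee
By (\ref{coef}), $A,B,I_0,I_1,I_2$ are symmetric polynomials in the
$m_i^2$ of degrees $2,3,4,5,6$. Thus $J$ is a symmetric polynomial, and
\be\label{top}
J=-(I_0I_2-I_1^2)^2+\text{terms of degree at most }18
\ee
has degree at most $20$.

For $e_3=0$ we have $J=0$, and (\ref{M}) splits into the blocks
$(\tilde\nu_{1L},\tilde\nu_{2L},\tilde\nu_{3R})$ and
$(\tilde\nu_{1R},\tilde\nu_{2R},\tilde\nu_{3L})$. Their traces differ
by $\delta$, so $\Lambda_S=\delta$, where $S$ labels the eigenvalues of
the second block. Choose the six numbers $k_a,k_a+\delta$ distinct and
$e_1,e_2$ small and positive. The inverse in step 1 is smooth at such
points too. These spectra therefore form a five-dimensional set, which
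is open in the hyperplane $\Lambda_S=\delta$. Hence $\Lambda_S-\delta$
divides $J$. By symmetry all twenty factors divide $J$, and the
quotient is a constant.

To find it, compare the parts of degree $20$ at the complex point where
the $m_i^2$ are the roots of $z^6-z$. There $C_5=-1$ and the other
$C_n$ vanish. The leading parts of $I_0,I_1,I_2$ are
$0,1/(2\delta^2),0$, so (\ref{top}) gives $-2^{-4}\delta^{-8}$. With
$q=e^{2\pi i/5}$,
\be
\prod_S\Lambda_S=2^{20}\prod_{0\le r<s\le4}(q^r+q^s)^2
=2^{20}\big[(1+q)(1+q^2)\big]^{10}=2^{20},
\ee
because $(1+q)(1+q^2)=-q^4$. This proves (\ref{J}).

\item \emph{The region.}
Define $\tau_0,\dots,\tau_5$ by
\be
\begin{aligned}
\Lambda_{246}&=\delta+2\tau_0,&\quad\Lambda_{345}&=\delta+2\tau_2,&\quad
\Lambda_{156}&=\delta+2\tau_4,\\
\Lambda_{146}&=\delta-2\tau_1,&\Lambda_{236}&=\delta-2\tau_3,&
\Lambda_{245}&=\delta-2\tau_5 .
\end{aligned}
\ee
Let $\mathcal C\subset\mathbb R^6$ be the open convex set where all
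$\tau_n>0$. Solving for the gaps $\Delta_i=m_{i+1}^2-m_i^2$, we find
\be
\begin{gathered}
\Delta_1=\tau_0+\tau_1,\qquad\Delta_3=\tau_0+\tau_3,\qquad
\Delta_5=\tau_0+\tau_5,\\
\Delta_2=\tau_2+\tau_5,\qquad\Delta_4=\tau_4+\tau_1,\qquad
\delta=\tau_0+\tau_1+\tau_3+\tau_5 .
\end{gathered}
\ee
In $\mathcal C$ the masses are thus strictly ordered, and
$\Lambda_{146},\Lambda_{236},\Lambda_{245}$ lie in $(-\delta,\delta)$.
Also $\Lambda_{256},\Lambda_{346},\Lambda_{356},\Lambda_{456}$ exceed
$\Lambda_{246}$, and hence exceed $\delta$. The ten sets named so far
and their complements are all twenty. So the product in (\ref{J}) does
not vanish in $\mathcal C$, while it vanishes on the boundary of
$\mathcal C$.

\item \emph{Necessity.}
Let $\mathcal P$ be the connected set $k_1<k_2<k_3$, $e_c>0$. On it
$J>0$, so the ordered spectrum never meets the boundary of
$\mathcal C$. It is enough to find one point of $\mathcal P$ whose
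spectrum lies in $\mathcal C$.

Take $k_2-k_1>\delta$, $k_3-k_2>\delta$ and $e_1=e_2=e_3=e_0$ small.
Second-order perturbation theory gives
\be
\Delta_{2a-1}=\delta-\sum_{b\ne a}\theta_{ab}+O(e_0^4),\qquad
\theta_{ab}=\frac{2\delta\,e_0^2}{(k_a-k_b)^2-\delta^2}>0 .
\ee
Then
$(\tau_1,\tau_3,\tau_5)=(\theta_{23},\theta_{13},\theta_{12})+O(e_0^4)$,
while $\tau_0,\tau_2,\tau_4$ are positive already at $e_0=0$. Hence all
of $\mathcal P$ is mapped into $\mathcal C$. Up to a flavour rotation,
every pair $(K,E)$ lies in the closure of $\mathcal P$, and
(\ref{cone}) follows by continuity.

\item \emph{Sufficiency.}
By step 1, the image of $\mathcal P$ is open in $\mathcal C$. Suppose a
sequence of spectra in the image converges to a point of $\mathcal C$.
The matrices are bounded, since their eigenvalues are, so a subsequence
of the parameters converges. At the limit $J\ne0$ by steps 2 and 3, so
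the limit lies in $\mathcal P$. The image is therefore also closed in
the connected set $\mathcal C$, and equals $\mathcal C$. The same
compactness argument shows that every boundary point of $\mathcal C$ is
the spectrum of a matrix (\ref{M}). This completes the proof of
(\ref{cone}).
\end{enumerate}

\end{document}
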